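\documentclass{amsart}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{claim}[theorem]{Claim}

\numberwithin{equation}{section}

\begin{document}

\title{Generalized alternating knots and reduced words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ozawa's theorem on alternating knots on a closed surface in the 3-sphere.
A loop running alongside a checkerboard surface spells a word in the regions of the other color, and the theorem holds because this word is reduced.
\end{abstract}

\maketitle

\section{Introduction}

How can one certify that a knot will never come undone?
One way is to take a loop which would then have to shrink, and to read from it a word in which nothing cancels.

Aumann showed that the checkerboard surfaces of a reduced, prime, alternating diagram on the 2-sphere are essential (\cite{A}).
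Ozawa extended this to diagrams on any closed surface $F\subset S^3$, and deduced that the knot is not parallel to any closed surface away from $F$ (\cite{O}).
He normalizes a compressing disk and examines its outermost arcs.
He then treats $\partial$-compressing disks through $\partial$-parallel annuli and $(2,n)$-torus knots, and parallelism by a further cut-and-paste argument.
Later proofs, which cover wider classes of diagrams, also put a hypothetical disk in good position.
Howie and Purcell use normal surfaces in angled chunks (\cite[Theorem 3.19]{HP}), and Kindred uses outermost disks, with a separate case analysis for $\partial$-compressions (\cite{K1}; for the 2-sphere see also \cite[Proposition 3.7]{K2}).

The ideas closest to ours come from the group theory of planar diagrams.
Weinbaum found that prime alternating diagrams give small cancellation presentations (\cite{We}), and Moffatt derived non-triviality from this property (\cite{M}).
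Equivalently, the Dehn complex is non-positively curved, so that it splits along graphs attached by immersions (\cite{Wi}, \cite{BF}); Harlander studied this complex for virtual links (\cite{H}).
The two maps of graphs used below correspond to those attaching maps, and their injectivity on fundamental groups is the basic property of immersions (\cite{S}).
The rule for reading a word along a checkerboard surface was used by Gir\~ao and Purcell to detect fibers (\cite[Section 4]{GP}).

In this article we prove Ozawa's theorem by reading such words directly.
Two observations make this possible.
First, the outside of the checkerboard surface, which need not be a handlebody when $F$ has positive genus, always maps to a bouquet of circles, and nothing else about it is needed.
Second, the same word handles loops which miss the knot and loops which cross it once.
Thus the proof never looks at the interior of a compressing disk, and it needs no curvature, small cancellation theory or loop theorem.

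\section{Result}

We work in the piecewise smooth category.
Let $F\subset S^3$ be a closed connected surface with a product neighborhood $F\times[-1,1]$, and let $L$ be a knot or link in this neighborhood with diagram $P$ on $F=F\times\{0\}$.
The crossings divide $P$ into {\em edges}, and the components of $F-P$ are the {\em regions}.
We use the terminology of \cite{O}.
The diagram is {\em alternating} if each edge passes over at one end and under at the other.
It is {\em reduced} if every disk region meets at least two crossings.
It is {\em prime} if it has a crossing, and every simple loop in $F$ meeting $P$ transversely in exactly two points, neither a crossing, bounds a disk in $F$ whose intersection with $P$ is an embedded arc.

If $L$ lies on a closed surface $\Sigma\subset S^3$ of positive genus, the {\em representativity} $r(\Sigma,L)$ is the least value of $|\partial D\cap L|$ over the compressing disks $D$ for $\Sigma$.
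A knot $K$ is {\em parallel} to a closed surface $S\subset S^3-K$ if some embedded annulus has $K$ as one boundary component and meets $S$ exactly in the other.

The following is the main theorem of \cite{O}, stated for knots and links together (Theorems 2.2 and 2.4 of the arXiv version).

\begin{theorem}\label{main}
Suppose that the diagram $P$ of $L$ is reduced, prime and alternating.
\begin{enumerate}
\item Every region is an open disk.
\item The regions have a checkerboard coloring.
\item Both checkerboard surfaces are connected. If $L$ is a knot, at least one of them is non-orientable.
\item Let $N$ be either checkerboard surface and $\Sigma$ the boundary of its regular neighborhood. Then $L$ can be isotoped into $\Sigma$, with $\Sigma-L$ connected whenever $N$ is non-orientable.
\item In this position, $r(\Sigma,L)\ge2$.
\end{enumerate}
\end{theorem}

The proof also yields the two corollaries drawn in \cite{O}.
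For the first, we do not need the general criterion for non-parallelism given there (Theorem 2.1).

\begin{corollary}\label{parallel}
A knot $K$ with a reduced, prime, alternating diagram on $F$ is non-trivial, and no closed surface in $S^3-(F\times[-1,1])$ is parallel to it.
\end{corollary}

\begin{corollary}\label{split}
A link with a reduced, prime, alternating diagram on $F$ is non-split.
\end{corollary}

\section{Preliminary}

This section collects the elementary facts about a reduced, prime, alternating diagram $P$.
They are known; the proof of Lemma \ref{disks} follows \cite{O}, and the orientation in Lemma \ref{coloring} is the usual one (see \cite[Section 2]{HP}).
Note that the arc in the definition of primeness contains no crossing, so it lies within a single edge.

\begin{lemma}\label{disks}
$P$ is connected and every region is an open disk.
\end{lemma}

\begin{proof} (of Lemma \ref{disks})
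Let $R$ be a region adjacent to an edge $e$ which ends at crossings, and let $l$ be a simple loop in $R$.
Thicken $l$ to an annulus in $R$ and push a finger from it across $e$.
We get an annulus $U$ meeting $P$ in a short subarc of $e$.
One boundary component of $U$ passes through the two ends of this subarc, so it bounds a disk $D$ with $D\cap P$ an arc in $e$.
That arc must be $U\cap P$.
Hence $D\supset U$, and the other boundary component of $U$, which is parallel to $l$, bounds a disk missing $P$.
Thus every simple loop in $R$ is contractible in $R$, and $R$ is an open disk.

An open disk in $F$ has connected frontier.
So a component of $P$ containing a crossing, together with its adjacent regions, is open and closed in $F$, and is therefore all of $F$.
\end{proof}

\begin{lemma}\label{coloring}
The regions have a checkerboard coloring, and both checkerboard surfaces are connected.
If $L$ is a knot, one of them is non-orientable.
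\end{lemma}

\begin{proof} (of Lemma \ref{coloring})
Orient $F$, and direct each edge from its over end to its under end.
Every corner then has one incoming and one outgoing side.
So each region, being a disk, lies to the left of all its edges or to the right of all of them.
Color it black or white accordingly.
Each checkerboard surface consists of the regions of one color joined by a half-twisted band at each crossing, and it is connected because $P$ is.

Now let $L$ be a knot, and direct the edges by an orientation of $L$ instead.
At any crossing, one corner has two incoming sides.
The checkerboard surface containing this corner is non-orientable, since an orientation of it would direct $L$ coherently around each of its regions.
\end{proof}

\begin{lemma}\label{one edge}
A black region and a white region share at most one edge.
Opposite corners at a crossing belong to different regions.
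\end{lemma}

\begin{proof} (of Lemma \ref{one edge})
Given two shared edges, join them by an arc in each of the two regions.
Primeness, applied to the resulting loop, shows that the two edges coincide.

Suppose that one region occupies two opposite corners at a crossing, and let $w$ be the region at a third corner.
By the first assertion, the two sides of that corner belong to the same edge.
This edge is then the whole boundary of $w$, so $w$ meets only one crossing and $P$ is not reduced.
\end{proof}

We call an edge path in a graph {\em reduced} if it never backtracks.
Recall that every path between vertices is homotopic, with fixed ends, to exactly one reduced edge path.
For Corollary \ref{parallel} we also use the normal form theorem (\cite[Chapter IV, Theorem 2.6]{LS}): if $C$ is a subgroup of both $G_1$ and $G_2$, then $G_1$ and $G_2$ embed in $G_1*_CG_2$, and a non-empty product of factors taken alternately from $G_1-C$ and $G_2-C$ is not the identity.

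\section{Proof}

\begin{proof} (of Theorem \ref{main})
Conclusions 1--3 are Lemmas \ref{disks} and \ref{coloring}.
Exchanging the names of the colors if necessary, let $N$ be the black surface.

Let $\Gamma\subset F$ be the graph with a vertex in each black region and an edge through each crossing.
Thicken it, symmetrically about $F$, to a handlebody $H\subset F\times(-1,1)$ with a ball for each vertex and a solid cylinder for each edge.
We place $N$ in $H$ in the standard way.
It meets each ball in the equatorial disk, and each cylinder in a diameter which makes a half turn.
Explicitly, in suitable coordinates with $F=\{z=0\}$ and $z$ pointing upward, the cylinder and its band are
\[
\{|x|\le\tfrac{\pi}{2},\ y^2+z^2\le1\}
\quad\text{and}\quad
\{(x,\,s\sin x,\,s\cos x): |x|\le\tfrac{\pi}{2},\ |s|\le1\}.
\]
The overpass is $s=1$ and the underpass is $s=-1$; see Figure \ref{band}.
Then $H$ is the regular neighborhood of $N$, and after an isotopy in the product neighborhood of $F$, the link $L=\partial N$ lies on $\Sigma=\partial H$.
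The surface $\Sigma-L$ is the double cover of $\operatorname{int}N$ formed by its two sides, so it is connected if $N$ is non-orientable.
This is conclusion 4.
Since $P$ is reduced, $\Gamma$ has no vertex of degree one, so it contains a cycle and $\Sigma$ has positive genus.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=1.4]
\fill[gray!25] plot[domain=-1.57:1.57] (\x,{sin(\x r)}) -- plot[domain=1.57:-1.57] (\x,{-sin(\x r)}) -- cycle;
\draw[gray] (-1.57,-1) rectangle (1.57,1);
\draw[very thick] plot[domain=-1.57:1.57] (\x,{sin(\x r)});
\draw[very thick] plot[domain=-1.57:-0.1] (\x,{-sin(\x r)});
\draw[very thick] plot[domain=0.1:1.57] (\x,{-sin(\x r)});
\draw plot[domain=-1.57:0] (\x,{cos(\x r)});
\draw[dashed] plot[domain=0:1.57] (\x,{cos(\x r)});
\draw[dotted,thick] (-1.57,0) -- (1.57,0);
\fill (0,1) circle (0.04);
\node[above] at (0,1) {$w$};
\node[left] at (-1.57,0) {$b$};
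\node[right] at (1.57,0) {$b'$};
\node[below] at (-1,0) {$\tau$};
\end{tikzpicture}
\end{center}
\caption{A cylinder seen from above. The thin arc starts above $b$, passes through $F$ in the white region $w$, and ends below $b'$. The dotted arc $\tau$ stays on top and crosses the overpass.}
\label{band}
\end{figure}

The link cuts the boundary of each ball into an upper and a lower disk, and the side of each cylinder into two strips, with cores
\begin{equation}\label{cores}
(x,\ \cos x,\ -\sin x)\quad\text{and}\quad(x,\ -\cos x,\ \sin x).
\end{equation}
So $\Sigma-L$ deformation retracts to a graph $\widetilde\Gamma$, with an upper vertex $b^+$ and a lower vertex $b^-$ for each black region $b$, and with these cores, extended to the vertices, as edges.
The retraction $H\to\Gamma$ induces a double covering $\widetilde\Gamma\to\Gamma$.
Each edge of $\widetilde\Gamma$ joins an upper vertex to a lower one and passes through $F$ exactly once, in a white region.
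We {\em label} the edge with that region.

\begin{claim}\label{labels}
The edges at any vertex of $\widetilde\Gamma$ have different labels.
\end{claim}

\begin{proof} (of Claim \ref{labels})
One edge leaves $b^+$ at each corner of $b$.
Take coordinates as above with this corner in $x<0$.
The edge is the first core in (\ref{cores}), and it meets $F$ at $y=1$.
The side of the corner lying in $y>0$ is the underpass.
So the label is the white region across the edge of $P$ which passes under at this corner.
Each edge of $P$ has only one under end, so different corners of $b$ give different edges of $P$.
By Lemma \ref{one edge}, they give different white regions.
For $b^-$, use the second core and replace ``under'' by ``over''.
\end{proof}

Put $X=S^3-\operatorname{int}H$.
Then $F\cap X$ consists of disjoint properly embedded disks $\Delta_w$, one for each white region $w$.
Let $Y$ be a bouquet with one circle for each white region.
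Define $f\colon X\to Y$ by sending a thin collar $\Delta_w\times[-\varepsilon,\varepsilon]$ once around the circle $w$, through the second factor, and sending everything else to the vertex.
An edge path in $\widetilde\Gamma$ with labels $w_1,\dots,w_n$ is mapped to the word $w_1^{\pm1}\cdots w_n^{\pm1}$ in the free group $\pi_1(Y)$.
If the path is reduced, consecutive letters differ by Claim \ref{labels}.
Hence
\begin{equation}\label{word}
\text{$f$ maps every non-constant reduced edge path to a non-trivial word.}
\end{equation}

\begin{claim}\label{loops}
Let $\gamma$ be a loop in $\Sigma$, not necessarily simple, which either is essential in $\Sigma-L$ or crosses $L$ exactly once.
Then $\gamma$ is essential in $H$, and $f\circ\gamma$ is essential in $Y$.
\end{claim}

\begin{proof} (of Claim \ref{loops})
In the first case, $\gamma$ is homotopic to a non-constant reduced closed path in $\widetilde\Gamma$.
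Its image in $Y$ is essential by (\ref{word}), and its image in $\Gamma\simeq H$ is essential because $\widetilde\Gamma\to\Gamma$ is a covering.

In the second case, slide the intersection point along $L$ to the top of an overpass, and let $b,b'$ be the black regions at that crossing.
The line $(x,0,1)$ extends to an arc $\tau\subset\Sigma$ from $b^+$ to $b'^+$ which crosses $L$ once and misses $F$.
Up to orientation, $\gamma$ is homotopic in $\Sigma$ to $\tau p$, where $p$ is a reduced edge path in $\widetilde\Gamma$ from $b'^+$ to $b^+$.
By Lemma \ref{one edge} we have $b\ne b'$, so $p$ is not constant.
Since $f$ is constant on $\tau$, the loop $f\circ\gamma$ is essential by (\ref{word}).
Finally, $p$ joins two upper vertices and so has even length.
Thus $\tau p$ projects to a closed path of odd length in $\Gamma$, which is essential.
\end{proof}

The boundary of a compressing disk for $\Sigma$ is essential in $\Sigma$, and null-homotopic in $H$ or in $X$.
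By Claim \ref{loops}, it can neither miss $L$ nor cross $L$ just once.
A single point of contact without crossing could be perturbed away.
Hence $r(\Sigma,L)\ge2$.
\end{proof}

\begin{proof} (of Corollary \ref{parallel})
Keep the notation above, with $L=K$ and $N$ non-orientable, so that $\Sigma-K$ is connected.
Take a base point on a curve $\lambda\subset\Sigma-K$ parallel to $K$.
By Claim \ref{loops}, $C=\pi_1(\Sigma-K)$ is a subgroup of $\pi_1(H)$ and, through $f$, of $\pi_1(Y)$.
Van Kampen's theorem for $S^3-K=(H-K)\cup(X-K)$ gives a homomorphism
\[
\rho\colon\pi_1(S^3-K)\longrightarrow\pi_1(H)*_C\pi_1(Y).
\]
It kills every loop outside $F\times[-1,1]$, since $f$ is constant there.
If $K$ were trivial, or parallel to a surface outside $F\times[-1,1]$, then $\rho$ would kill a longitude $\lambda\mu^n$, where $\mu$ is a meridian and $n\in\mathbb Z$.
We show that it does not.

Let $\gamma$ be a based loop which crosses $K$ next to the base point and returns in $\Sigma-K$.
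Let $\alpha\in\pi_1(H)$ and $\beta\in\pi_1(Y)$ be the classes of $\gamma$ and $f\circ\gamma$.
Neither lies in $C$, because Claim \ref{loops} applies to $\gamma\delta^{-1}$ for every based loop $\delta$ in $\Sigma-K$.
Pushing $\gamma$ off $K$ into $H$ and into $X$ gives two loops which differ by a meridian, so $\rho(\mu)=\alpha\beta^{-1}$.
Therefore
\[
\rho(\lambda\mu^n)=\lambda(\alpha\beta^{-1})^n .
\]
For $n=0$ this is non-trivial, since $\lambda$ is non-separating in $\Sigma$ and hence non-trivial in $C$.
For $n\ne0$, absorb $\lambda\in C$ into the next factor.
The factors then lie alternately in $\pi_1(H)-C$ and $\pi_1(Y)-C$, and the product is non-trivial by the normal form theorem.
\end{proof}

\begin{proof} (of Corollary \ref{split})
Suppose that there is a splitting sphere, and choose one, $Q$, transverse to $\Sigma$ with the fewest circles of intersection.
Since $\Sigma$ is connected and contains $L$, there is at least one circle.
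A circle innermost on $Q$ bounds a disk in $\Sigma-L$ by Claim \ref{loops}.
Surgery of $Q$ along an innermost subdisk of this disk gives two spheres with fewer circles.
One of them still splits $L$, a contradiction.
\end{proof}

\section{Conclusion}

Once the regions are known to be checkerboard colored disks, conclusion 5 rests on Lemma \ref{one edge} alone.
Its first half prevents cancellation in the word, and its second half keeps the word non-empty for a loop crossing the link once.
The map $f$ forgets everything outside $F\times[-1,1]$, which explains why the embedding of $F$ in $S^3$ plays no role.
The argument does not address the conjecture at the end of \cite{O} that $K$ cannot be isotoped into $F$ itself.

\end{document}
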